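\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ima}{\mathop{\rm Im}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\ms}{m_{susy}}

\begin{document}

\begin{center}
{\bf $\mu\rightarrow e\gamma$ DECAY AND THE ELECTRON ELECTRIC DIPOLE MOMENT
IN THE LEFT-RIGHT SUPERSYMMETRIC MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\large\bf Abstract}
\smallskip

We derive a relation between the amplitudes of the decay $\mu\to e\gamma$ and
the electric dipole moment of the electron in the left-right supersymmetric
model with light flavor-changing higgsinos and a high scale $v_R$ of parity
breaking. It holds to all orders in the neutrino Yukawa couplings and at
leading order in the charged lepton ones, for any superpartner spectrum. It
gives an optimal upper bound on this contribution to the dipole moment in
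terms of the decay rate. For $v_R=10^{14}$~GeV and couplings up to one, the
MEG~II result turns the bound into $1.6\cdot10^{-30}\,e\cdot$cm, below the
direct limit. When one neutrino coupling dominates, we also find the
polarization asymmetry in closed form. For degenerate sleptons we obtain a
limit on the lepton mixing that no tuning of trilinear terms, gaugino masses
or higgsino mixing can evade.

\section{Introduction}

A symmetry broken far above the electroweak scale can be tested only through
the traces it leaves in rare processes. In supersymmetric theories these
traces depend on many unknown masses, so the most useful predictions are
relations between observables in which the masses cancel. In $SO(10)$
unification such a relation connects the decay $\mu\to e\gamma$ with the
electric dipole moment (EDM) of the electron, and the two amplitudes are
generically of the same size \cite{so10}.

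The left-right supersymmetric model (LRSUSY) is less restrictive. Couture,
Frank, K\"onig and Pospelov \cite{cfkp} observed that its flavor-changing
higgsinos may stay light when parity is broken at a high scale. From the
contributions to $\mu\to e\gamma$ proportional to $m_\tau$ they inferred a
limit on the lepton mixing, and they estimated the electron EDM separately.
Later studies have been largely numerical. They cover EDMs generated by the
Majorana couplings \cite{bdm}, the polarization asymmetry when the low-energy
theory has two Higgs doublets \cite{esteves}, the running of the Yukawa
couplings when it has four \cite{iguro}, and the full one-loop decay rate
\cite{huang}. It is also known that with four doublets the lepton dipoles can
be proportional to a large Yukawa coupling instead of a lepton mass
\cite{alt}.

The present limits at 90\% C.L. are \cite{meg,jila}
\be
B(\mu\to e\gamma)<1.5\cdot10^{-13},\qquad
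|d_e|<4.1\cdot10^{-30}\,e\cdot\mbox{cm}.
\label{exp}
\ee
In this article we show that in the setting of Ref.~\cite{cfkp} the first of
these controls the second. Our main results are the identities (\ref{main})
and the optimal inequality (\ref{bound}) which follows from them. We also
replace the limit on the lepton mixing of Ref.~\cite{cfkp} by one that is
protected against cancellations, Eq.~(\ref{limit}). To our knowledge none of
the works above contains results of this kind.

The plan of the paper is the following. Section~2 fixes the model and our
assumptions, and section~3 describes how flavor and parity violation reach low
energies. The decay is treated in section~4 and the EDM in section~5.
Section~6 contains our conclusions.

\section{The Left-Right Supersymmetric Model}

The gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. Higgs triplets
break it to $SU(2)_L\times U(1)_Y$ at the scale $v_R$ and give Majorana masses
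to the right-handed neutrinos through a coupling matrix $F$. Dirac masses come
from two bi-doublets $\Phi_u$ and $\Phi_d$. Their lepton couplings are
\be
W=L^T\,Y\,\tau_2\Phi_u\tau_2\,L^c+L^T\,y\,\tau_2\Phi_d\tau_2\,L^c ,
\ee
and parity requires \cite{parity}
\be
Y=Y^\dagger,\qquad y=y^\dagger .
\ee
The matrix $Y$ is the Dirac coupling of the neutrinos and may be of order one.
The matrix $y$ sets the charged lepton masses. Each bi-doublet contains a
doublet that couples to the charged leptons, so these feel both $Y$ and $y$.

We make the following assumptions.
\begin{enumerate}
\item Both bi-doublets survive down to the superpartner scale $\ms$. The
triplets and the right-handed neutrinos decouple at $v_R$.
\item Lepton flavor is broken by $Y$ and $y$ only, the effects of $F$ being
neglected. Slepton masses and trilinear terms may depend on $Y$ and $y$ in any
way, with real coefficients. This includes the ansatz of Ref.~\cite{cfkp}.
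\item Gaugino masses, Higgs sector parameters and vacuum expectation values
are real. The feed-through of the quark phase to the leptons is neglected.
\item The eigenvalues of $y$ are small compared with the largest eigenvalue of
$Y$, as is the case at moderate $\tan\beta$. We expand in $y$ but not in $Y$.
\end{enumerate}

\section{Sources of flavor and parity violation in LRSUSY}

Below $v_R$ the superpotential is not renormalized. Both Yukawa matrices are
therefore multiplied by the same wave function factors,
\be
Y\to f_L\,Y f_R,\qquad y\to f_L\,y\,f_R ,
\ee
apart from a real mixing of the Higgs doublets, which only forms new linear
combinations of the two. At one loop, for $X=Y$ or $y$ \cite{iguro},
\be
16\pi^2\frac{dX}{d\ln Q}=(YY^\dagger+yy^\dagger)X+2X(Y^\dagger Y+y^\dagger y)
+\dots ,
\label{rge}
\ee
where the dots denote this mixing and flavor-blind terms. The unequal
coefficients in (\ref{rge}) violate parity and spoil the hermiticity of $y$.

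We define the mass and dipole matrices at the electroweak scale by
\be
{\cal L}=-\bar E_LM_eE_R+\frac e2\,\bar E_L\sigma^{\mu\nu}DE_R\,F_{\mu\nu}+h.c.
\ee
Put $y=0$ for a moment and take the basis in which $Y$ is diagonal and real.
The theory then conserves three lepton numbers and CP. Every flavor matrix
that it generates, at any number of loops, is diagonal and real in this basis.
Restoring $y$, we have
\be
M_e=\kappa\,f_L\,y\,f_R+M_0,\qquad D=D_0+{\cal O}(y),
\label{MD}
\ee
where $\kappa$ is real and $f_L$, $f_R$, $M_0$, $D_0$ are real and diagonal in
the basis of $Y$. The first term of $M_e$ includes the running to all orders.
We omit the finite threshold corrections to this term, which carry no large
logarithm.

Parity violation is now contained in a single positive matrix,
\be
w=f_Rf_L^{-1},\qquad \eta=\ln\frac{w_{max}}{w_{min}},
\ee
where $w_{max}$ and $w_{min}$ are its extreme eigenvalues. The normalization
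of $w$ is immaterial, and we choose it so that $w=1+{\cal O}(\eta)$. By
(\ref{MD}), $wM_e=\kappa f_Ryf_R+wM_0$, and hence
\be
wM_e=(wM_e)^\dagger,\qquad D_0=D_0^\dagger,\qquad [w,D_0]=0 .
\label{basic}
\ee
At one loop Eq.~(\ref{rge}) gives $f_R\propto f_L^2$ and
\be
\eta=\frac1{16\pi^2}\int_{\ms}^{v_R}\left(Y_{max}^2-Y_{min}^2\right)d\ln Q ,
\label{eta}
\ee
with $Y^2_{max}$ and $Y^2_{min}$ the extreme eigenvalues of the running $Y^2$.
For $v_R=10^{14}$~GeV, $\ms=1$~TeV and couplings not exceeding one,
$\eta\le0.16$.

The mass eigenstates are defined by $M_e=U_L\,m\,U_R^\dagger$, with
$m={\rm diag}(m_1,m_2,m_3)={\rm diag}(m_e,m_\mu,m_\tau)$. The rotations $U_L$
and $U_R$ differ. This mismatch is familiar from the quark sector of
left-right models \cite{st}, and the need to rediagonalize the mass matrix
from EDM calculations in the seesaw model \cite{fp}. We treat it without
expanding, through the matrices
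\be
\Omega=U_L^\dagger\,w\,U_R,\qquad G=\Omega^{-1}.
\ee
The first condition in (\ref{basic}) becomes $\Omega^\dagger m=m\Omega$. This
also implies $G^\dagger m=mG$, so that
\be
m_i\Omega_{ij}=m_j\Omega_{ji}^*,\qquad m_iG_{ij}=m_jG_{ji}^* .
\label{herm}
\ee
The diagonal entries of $\Omega$ and $G$ are real. The entries below the
diagonal are smaller than those above it by a ratio of masses, which is at
most $s=m_\mu/m_\tau\simeq0.06$. The off-diagonal entries of
$\Omega^\dagger\Omega=U_R^\dagger w^2U_R$ are ${\cal O}(\eta)$. Writing them
out in the order $12$, $13$, $23$ shows that the same holds for $\Omega_{12}$,
$\Omega_{13}$ and $\Omega_{23}$. Thus {\em $\Omega$ is upper triangular up to
terms of order $s\eta$}.

\section{The Decay $\mu\rightarrow e\gamma$}

From now on $D_{ij}$ denotes the entries of $U_L^\dagger DU_R$. The decays
$\mu^-\to e^-_L\gamma$ and $\mu^-\to e^-_R\gamma$ are governed by $D_{12}$ and
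$D_{21}$ respectively, and the total width is
\be
\Gamma_{\mu\to e\gamma}=\frac\alpha4\,m_\mu^3\,d^2,\qquad
d^2=|D_{12}|^2+|D_{21}|^2 .
\ee
With $\Gamma_\mu=3.00\cdot10^{-19}$~GeV, the limit (\ref{exp}) reads
\be
d<1.45\cdot10^{-13}\ \mbox{GeV}^{-1}=2.85\cdot10^{-27}\ \mbox{cm}.
\label{dlim}
\ee
QED running below the electroweak scale is not included in our numbers.

The term $D_0$ is generically the largest part of $D$. It is generated, for
example, by the usual $\tan\beta$-enhanced gaugino loops with $y$ replaced by
$\xi Y$, where $\xi$ measures the mixing between the higgsino coupled through
$Y$ and the partner of the Higgs field with the large expectation value
\cite{alt}. Compared with terms proportional to $m_\tau$ it is enhanced by at
least $\xi Y/y_\tau$. We shall not need its value.

The $m_\tau$-proportional higgsino loop of Ref.~\cite{cfkp} requires a
comment. Both of its vertices contain the same neutral higgsino, so the loop
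needs a Majorana mass for this field. Hypercharge forbids such a mass until
second order in the electroweak expectation value $v$. That diagram is
therefore smaller than estimated there by a factor of order $v^2/\ms^2$, and
the resulting limit on the mixing cannot simply be rescaled to (\ref{dlim}).

We consider in this section the case studied in Ref.~\cite{cfkp}, in which one
neutrino coupling dominates. Then $Y=Y_3P$, where $P=nn^\dagger$ projects on a
unit vector $n$. At $y=0$ the two remaining generations have a
$U(2)_L\times U(2)_R$ symmetry. The four blocks into which $P$ and $1-P$
divide $y$ belong to different representations of this symmetry. To first
order in $y$, each block of $M_e$ and of $D$ is therefore a real multiple of
the same block of $y$, up to a term proportional to $P$. Eliminating $y$, we
find
\be
D=c\,P+a\,PM_e+b\,M_eP+a_0M_e .
\ee
The real coefficients include all loops and all powers of $Y_3$. Since
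$PM_eP\propto P$, the coefficient $c$ contains $D_0$ as well as both
$m_\tau$-proportional mechanisms of Ref.~\cite{cfkp}.

The mixing is described by two unit vectors, $l=U_L^\dagger n$ and
$r=U_R^\dagger n$. For unbroken parity, $|l_i|=|r_i|=|V_{3i}|$ in the notation
of Ref.~\cite{cfkp}. Neglecting $m_e$,
\be
D_{12}=l_1\,(c\,r_2^*+a\,m_\mu\,l_2^*),\qquad
D_{21}=r_1^*\,(c\,l_2+b\,m_\mu\,r_2).
\label{amps}
\ee

The two vectors are not independent. Here $w=1-(1-\rho)P$ with
$\rho=e^{-\eta}$, which gives
\be
\Omega^\dagger\Omega=1-(1-\rho^2)\,rr^\dagger,\qquad \Omega^\dagger l=\rho\,r .
\ee
For the rest of this section we drop relative corrections of order $s$, so
that $\Omega$ is triangular. Both equations then remain true when truncated to
the first $k$ generations. Solving the second for $l$ and using the first,
\be
\sum_{i\le k}|l_i|^2=\frac{\rho^2}{t_k}\sum_{i\le k}|r_i|^2,\qquad
t_k=1-(1-\rho^2)\sum_{i\le k}|r_i|^2 .
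\ee
Taking $k=1$ and $k=2$, we obtain
\be
\left|\frac{l_1}{r_1}\right|^2=\frac{\rho^2}{t_1},\qquad
\sigma\equiv\left|\frac{l_2}{r_2}\right|^2=\frac{\rho^2}{t_1t_2},\qquad
\rho^2\le t_2\le t_1\le1 .
\label{lr}
\ee

When $c$ dominates in (\ref{amps}), the ratio of the two helicity rates is
$|l_1r_2/l_2r_1|^2=t_2$, that is,
\be
\frac{\Gamma(\mu^-\to e^-_L\gamma)}{\Gamma(\mu^-\to e^-_R\gamma)}
=1-\left(1-e^{-2\eta}\right)\left(1-|r_3|^2\right).
\label{asym}
\ee
The polarization asymmetry $(\Gamma_R-\Gamma_L)/(\Gamma_R+\Gamma_L)$ thus lies
between $0$ and $\tanh\eta$, whatever the superpartner spectrum.

The coefficient $c$ receives contributions of either sign, so a small rate
does not by itself imply a small mixing. However, $c$ drops out of one
combination of the amplitudes:
\be
\frac{l_2}{l_1}D_{12}-\frac{r_2^*}{r_1^*}D_{21}=m_\mu|r_2|^2(a\sigma-b).
\ee
By (\ref{lr}), $|l_2/l_1|^2=|r_2/r_1|^2/t_2$. The Cauchy--Schwarz inequality
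then gives
\be
d\ \ge\ m_\mu\,|r_1r_2|\,|b-a\sigma|\,\sqrt{\frac{t_2}{1+t_2}} .
\label{floor}
\ee
The right-hand side is the minimum of $d$ with respect to $c$.

We evaluate $a$ and $b$ at one loop and at leading order in $v/\ms$. As for
the first mechanism of Ref.~\cite{cfkp}, we take flavor-degenerate sleptons
with masses $m_L$, $m_R$ and decouple the flavor-changing Higgs scalars. We
take the trilinear terms to be linear in $Y$ and $y$. Gaugino loops then
contribute to $c$ and $a_0$ only, and $a$, $b$ come from higgsino loops with
the chirality flip on an external line. A neutral higgsino with $\tilde e_R$
contributes to $a$. A neutral higgsino with $\tilde e_L$ and a charged
higgsino with $\tilde\nu_L$ contribute to $b$. The loop with a right-handed
sneutrino is absent, because that field has a mass of order $v_R$.

A loop of this type with coupling $h$ and slepton mass $\tilde m$ shifts the
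anomalous magnetic moment $2m_iD_{ii}$ by
$m_i^2|h|^2/(192\pi^2\tilde m^2)$ times $-F_1^N$ for a neutral fermion and
$+F_1^C$ for a charged one (Eqs.~(1.5) and (1.6) of Ref.~\cite{mw}). Writing
these functions as integrals, we have
\be
a=-\frac{Y_3^2}{384\pi^2}\,N(m_R),\qquad
b=\frac{Y_3^2}{384\pi^2}\,\big[\,C(m_L)-N(m_L)\,\big],
\ee
\be
\big\{N(\tilde m),\,C(\tilde m)\big\}=12\sum_kp_k\int_0^1dz\,
\frac{\big\{z^2(1-z),\ z(1-z)^2\big\}}{z\,\tilde m^2+(1-z)\,\mu_k^2}.
\ee
Here $Y_3$ is taken at $\ms$. The $\mu_k$ are the two higgsino masses, and the
$p_k\ge0$, with $p_1+p_2=1$, are the weights of the mass eigenstates in the
flavor-changing higgsino.

The combination in (\ref{floor}) has a definite sign. To see this, write
\be
2C-N=12\sum_kp_k\int_0^1dz\,\frac{z(2-3z)}{\mu_k^2+\tilde m^2z/(1-z)} .
\ee
The numerator integrates to zero and changes sign once, from positive to
negative, while the denominator increases with $z$. Hence $N\le2C$. For
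$m_R\le m_L$ we also have $N(m_R)\ge N(m_L)$. Together with $\sigma\ge\rho^2$
this gives
\be
C(m_L)-N(m_L)+\sigma N(m_R)\ \ge\ C(m_L)-(1-\rho^2)N(m_L)\ \ge\
(2\rho^2-1)\,C(m_L).
\ee
Finally, $C(m_L)\ge1/M^2$ if $M$ is the largest of $m_L$, $|\mu_1|$ and
$|\mu_2|$. For $\rho^2>1/2$ we arrive at
\be
d\ \ge\ \frac{m_\mu\,Y_3^2\,|r_1r_2|}{384\pi^2M^2}\;
\frac{\rho\,(2\rho^2-1)}{\sqrt{1+\rho^2}} .
\ee
With (\ref{dlim}) and $\eta\le0.16$ this becomes
\be
Y_3^2\,|r_1r_2|\left(\frac{100\ \mbox{GeV}}{M}\right)^2<1.8\cdot10^{-4},
\label{limit}
\ee
and the number decreases to $7.3\cdot10^{-5}$ as $\eta\to0$. It is larger than
the $5\cdot10^{-5}$ of Ref.~\cite{cfkp}, which rested on the diagram discussed
above. On the other hand, (\ref{limit}) holds for all gaugino masses, higgsino
mixings and trilinear terms of the stated form. For non-degenerate sleptons
(\ref{floor}) remains valid, but $a$ and $b$ acquire further terms.

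\section{The Electric Dipole Moment of the Electron}

We now allow three arbitrary eigenvalues of $Y$ and keep the leading term
$D=D_0$. The EDMs, in units of $e$ and up to a common sign, are
$d_i=\Ima D_{ii}$. Although $D_0$ is hermitian, they do not vanish, because
$U_L\ne U_R$.

By (\ref{basic}), the matrices $wD_0$ and $w^{-1}D_0$ are hermitian. Rotating
each of them with $U_L$ and with $U_R$, we see that in the mass basis
\be
D\Omega^\dagger,\qquad \Omega^\dagger D,\qquad DG,\qquad GD
\qquad\mbox{are hermitian.}
\label{four}
\ee
The matrix $m\Omega=\Omega^\dagger m$ is hermitian as well, and the trace of a
product of two hermitian matrices is real. This gives two sum rules:
\be
\sum_i\frac{d_i}{m_i}=\Ima\Tr\big[(\Omega^\dagger m)^{-1}\,\Omega^\dagger D\big]=0,
\qquad
\sum_im_id_i=\Ima\Tr\big[m\Omega\;GD\big]=0 .
\label{sum}
\ee
They fix the three moments up to a common factor,
\be
d_e:d_\mu:d_\tau=m_e(m_\tau^2-m_\mu^2):-m_\mu(m_\tau^2-m_e^2):
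m_\tau(m_\mu^2-m_e^2),
\label{ratio}
\ee
or numerically $1:-207.5:12.3$. The same pattern was found by Smith and Touati
\cite{smith} for the lowest-order spurion structure of the quark EDMs. Here it
holds to all orders in $Y$. The first sum rule is analogous to the protection
of $\arg\det M$ under wave function renormalization \cite{hs}.

To connect $d_e$ with the decay, consider the real numbers
$x_{ik}=\Ima(D_{ik}\Omega_{ik}^*)$. The diagonal entries of $D\Omega^\dagger$
and $\Omega^\dagger D$ are real, so every row and every column of $x$ sums to
zero. Adding the first two rows and subtracting the third column, we get
\be
x_{12}+x_{21}=x_{33}-x_{11}-x_{22}.
\label{rows}
\ee
On the right-hand side $x_{ii}=\Omega_{ii}d_i$, which (\ref{ratio}) expresses
through $d_e$. On the left-hand side $\Omega_{21}^*=\epsilon\,\Omega_{12}$ by
(\ref{herm}), where $\epsilon=m_e/m_\mu$. The same steps apply to the numbers
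$\Ima(D_{ik}G_{ki})$, using the last two matrices in (\ref{four}). The result
is the pair of identities
\be
\boxed{\;
\begin{aligned}
\bar\Omega\,d_e&=\epsilon\,\Ima\big[(D_{12}-\epsilon D_{21}^*)\,\Omega_{12}^*\big],\\
\bar G\,d_e&=\epsilon\,\Ima\big[(D_{21}-\epsilon D_{12}^*)\,G_{12}\big],
\end{aligned}\;}
\label{main}
\ee
where, for $X=\Omega$ or $G$,
\be
\bar X=\frac{m_2(m_3^2-m_1^2)X_{22}+m_3(m_2^2-m_1^2)X_{33}
-m_1(m_3^2-m_2^2)X_{11}}{m_2(m_3^2-m_2^2)}=X_{22}+{\cal O}(s).
\ee
These identities follow from (\ref{basic}) with no expansion in $\eta$, in the
mixing angles or in the mass ratios. The amplitudes of $\tau$ decays and the
magnetic moments have cancelled, and $d_e$ is determined by the two
$\mu\to e\gamma$ amplitudes and the running alone.

We next eliminate the mixing angles. Since $\Omega$ is triangular up to
${\cal O}(s\eta)$, we have $G_{22}=1/\Omega_{22}$ and
$G_{12}=-\Omega_{12}/(\Omega_{11}\Omega_{22})$ to this accuracy. At leading
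order in $s$, Eq.~(\ref{main}) implies
\be
|\Omega_{22}\,d_e|\le\epsilon\,|\Omega_{12}|\,|D_{12}|,\qquad
|\Omega_{11}\,d_e|\le\epsilon\,|\Omega_{12}|\,|D_{21}|,
\ee
and therefore
\be
d_e^2\le\epsilon^2d^2\,\frac{|\Omega_{12}|^2}{\Omega_{11}^2+\Omega_{22}^2}.
\label{step}
\ee
A triangular $\Omega$ maps the span of the first two generations to itself.
The singular values $\lambda_1$, $\lambda_2$ of its upper $2\times2$ block
thus lie between $w_{min}$ and $w_{max}$, and their product is
$|\Omega_{11}\Omega_{22}|$. It follows that
\be
\Omega_{11}^2+\Omega_{22}^2+|\Omega_{12}|^2=\lambda_1^2+\lambda_2^2
\le2\lambda_1\lambda_2\cosh\eta\le(\Omega_{11}^2+\Omega_{22}^2)\cosh\eta .
\ee
The fraction in (\ref{step}) is at most $\cosh\eta-1=2\sinh^2(\eta/2)$. All
neglected terms change the bound on $|d_e|/(\epsilon d)$ by ${\cal O}(s\eta)$,
uniformly in $D_0$ and in the mixing angles. We conclude that
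\be
\boxed{\;|d_e|\ \le\ \sqrt2\;\frac{m_e}{m_\mu}\,\sinh\frac\eta2\;\;d\,
\left[1+{\cal O}\!\left(\frac{m_\mu}{m_\tau}\right)\right].\;}
\label{bound}
\ee

The coefficient in (\ref{bound}) cannot be lowered. For any positive matrix
$S$, the choice $\Omega=m^{-1}(mSm)^{1/2}$ satisfies (\ref{herm}) and
$\Omega\Omega^\dagger=S$. For hierarchical masses it tends to the triangular
factor of $S$, so every upper triangular matrix with positive diagonal can
occur. Take a unit diagonal, $\Omega_{12}=2\sinh(\eta/2)$, and arbitrarily
small $\Omega_{13}$, $\Omega_{23}$ with
$\Ima(\Omega_{12}\Omega_{23}\Omega_{13}^*)\ne0$. The singular values then
approach $1$ and $e^{\pm\eta/2}$. The allowed dipole matrices are $D=u\Omega$,
with $u$ any real polynomial in $S$. Since $S_{12}$ and $(S^2)_{12}$ are
linearly independent over the reals, we can choose $u_{11}=0$ and $u_{12}=i$.
Then $D_{12}=-D_{21}=i$ and $d_e=2\epsilon\sinh(\eta/2)$, which saturates
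(\ref{bound}).

It is instructive to expand in $\ell=(16\pi^2)^{-1}\ln(v_R/\ms)$ for the
simplest case, $D_0=\gamma Y$ with real $\gamma$ and positive $wM_e$. Then
$S=1-2\ell\,Y^2$, and $(m\Omega)^2=mSm$ gives
$\Omega_{12}=-2\ell\,(Y^2)_{12}/(1+\epsilon)$. For hierarchical masses
Eq.~(\ref{main}) reduces to
\be
d_e\simeq-2\,\ell\,\gamma\,\frac{m_e}{m_\mu}\,\Ima\,(Y_{12}Y_{23}Y_{31}).
\label{ll}
\ee
This is of third order in the Yukawa couplings, whereas the estimate of
Ref.~\cite{cfkp} is of fifth order. It already saturates (\ref{bound}) at
first order in $\eta$ when $Y_{13}=Y_{32}$ are real, $Y_{12}$ is small and
imaginary, and the diagonal entries vanish.

Inserting (\ref{dlim}) in (\ref{bound}), and dropping the corrections of order
$m_\mu/m_\tau$, we find
\be
|d_e|\ \le\ 1.95\cdot10^{-29}\,\sinh\frac\eta2\;
\left(\frac{B(\mu\to e\gamma)}{1.5\cdot10^{-13}}\right)^{1/2}e\cdot\mbox{cm}.
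\ee
For $\eta\le0.16$, with (\ref{ratio}), this means
\be
|d_e|<1.6\cdot10^{-30},\qquad |d_\mu|<3.3\cdot10^{-28},\qquad
|d_\tau|<2\cdot10^{-29}\qquad(e\cdot\mbox{cm}).
\label{num}
\ee

Lastly, we discuss what lies outside the approximation. The bound applies to
the contribution $D_0$, and says nothing about $d_e$ if $D_0$ is removed by
setting $\xi=0$ and aligning the trilinear terms. The lowest flavor-changing
corrections proportional to $y$ are $Y^2M_e$ and $M_eY^2$, with real
coefficients. They give no EDM, and at first order in $\ell$ they drop out of
(\ref{main}) because their phase is that of $\Omega_{12}$. A product of $Y$
and $y$ with an odd number of factors can have a complex diagonal entry only
from fifth order on, as in $Y^3yY$. Such terms are not proportional to $m_e$
and must be added to (\ref{num}). They can matter at large $\tan\beta$ with
strongly non-degenerate sleptons.

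If the soft terms are flavor universal, part of the argument survives for
arbitrary running, including that due to $y$ and $F$. The part of $D$ linear
in the Yukawa couplings is then $f_L(\gamma Y+\gamma'y)f_R$ with real
$\gamma$, $\gamma'$. With $w=f_R^\dagger f_L^{-1}$, both $wM_e$ and $wD$ are
still hermitian. Setting $\Omega=U_L^\dagger w^\dagger U_R$, we retain
(\ref{herm}), the first sum rule in (\ref{sum}), and the vanishing column sums
of $x$. The first column gives
\be
\Omega_{11}\,d_e=-\frac{m_e}{m_\mu}\Ima(\Omega_{12}D_{21})
-\frac{m_e}{m_\tau}\Ima(\Omega_{13}D_{31}).
\ee
The EDM remains proportional to $m_e$, but the amplitude of $\tau\to e\gamma$
now enters as well.

\section{Conclusions}

We have shown that parity, although broken at a high scale, imposes simple
relations on the lepton dipole matrix of LRSUSY. For the part of this matrix
that does not vanish with the charged lepton masses, the electron EDM is fixed
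by the $\mu\to e\gamma$ amplitudes and the wave function renormalization, and
it obeys the optimal bound (\ref{bound}). Superpartner masses enter only
through the lower end of the logarithm in $\eta$. In Ref.~\cite{cfkp} the EDM
constraint was expected to be weaker than that from the decay on the basis of
a quark-like hierarchy of neutrino couplings. For the leading contribution we
find that this holds with present data for any hierarchy and any mixing,
provided $\eta\le0.16$.

The situation differs from that in $SO(10)$, where $d_e$ is comparable to the
decay amplitude. Here it is smaller by at least the factor
$\sqrt2\,(m_e/m_\mu)\sinh(\eta/2)$, about $5\cdot10^{-4}$. The next ACME
measurement aims to improve the EDM sensitivity tenfold \cite{acme} and will
enter the range (\ref{num}). A signal at $10^{-30}\,e\cdot$cm could come from
this mechanism only if $B(\mu\to e\gamma)\gtrsim6\cdot10^{-14}$, which is the
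target sensitivity of MEG~II.

For one dominant neutrino coupling we have also obtained the helicity ratio
(\ref{asym}) and the limit (\ref{limit}) on the mixing. The latter exists
because the right-handed sneutrino decouples while the left-handed one does
not, so that the two helicity amplitudes cannot be cancelled together. A
complete analysis would have to include the Majorana couplings, flavor-blind
phases and the higher orders in $y$, all of which are more model-dependent
than the terms considered here.

\end{document}
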